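# Closure and the healing threshold in the Friedman–Hu–Xue model of ischemic wounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman, Hu and Xue conjectured that their free boundary model of dermal wounds has a positive ischemia level $\gamma_*$ below which wounds close. They left closure open even for $\gamma=0$. We work with the full system and their tissue constants, with healthy tissue a stable equilibrium. At $\gamma=0$ we prove that small wounds heal, as do large wounds with a weak platelet signal and moderate inflammatory oxygen consumption. The radius decays like $t^{-1/2}$. The conjecture is nevertheless false: every wound that heals at $\gamma=0$ stays open for all small $\gamma>0$, with residual radius asymptotic to an explicit multiple of $\sqrt{\gamma/\log(1/\gamma)}$. If healthy tissue overproduces matrix by a fraction $\delta$, a positive threshold appears, and we show that it is asymptotic to an explicit multiple of $\sqrt\delta$.

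## 1. Introduction

### 1.1 The model

The model was introduced in [1] and analysed in [2]. Tissue occupies $\Omega(t)=\{R(t)<|x|<L\}\subset\mathbb R^2$. The radial unknowns
$$X=(\rho,w,f,b,p,m,e,n)$$
are matrix density, oxygen, fibroblasts, capillary sprouts, the growth factor PDGF, macrophages, the growth factor VEGF and capillary tips. The healthy state is $X^0=(1,1,1,1,0,0,0,0)$. We identify radial vector fields with their radial components.

By [2, §3], the matrix velocity $v$ and the wound radius satisfy
$$\theta:=\nabla\cdot v=P-q,\qquad v(L)=0,\qquad R'=v(R)=-qR,\tag{1.1}$$
$$P=\beta(\rho-1)_+,\qquad q=\frac1{\pi(L^2+R^2)}\int_\Omega P .$$
Write $\dot z=z_t+vz_r$ and $\mathring z=\dot z+\theta z$. The matrix obeys
$$\mathring\rho=\lambda\,[s(2-\rho)-\rho],\qquad s=(1+\delta)G(w)f,\qquad G(w)=\frac{5w}{1+4w}.\tag{1.2}$$
Each other component obeys $\mathring z=\nabla\cdot J_z+h_z$, with $J_z=D_zz_r-g_z$ and
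$$\begin{aligned}
h_w&=k_wb(2-2\gamma-w)-\Big[(\lambda_{wf}f+\lambda_{wm}m)\big(1+\tfrac{\lambda_{ww}p}{1+p}\big)+\lambda_{wm}\Big]w,\\
h_f&=\lambda_ff\big[G(w)(10-f)/9-1-2\mathcal D(w)\big],\\
h_b&=G(w)\big[k_bb(1-b)+(\lambda_{nb}b+\lambda_{nn}n)n\big],\\
h_p&=k_pmG_p(w)-\lambda_{pf}f\tfrac p{1+p}-\lambda_pp,\\
h_m&=k_mb\tfrac p{1+p}-\lambda_mm(1+2\mathcal D(w)),\\
h_e&=k_emG_e(w)-(\lambda_{en}n+\lambda_{eb}b+\lambda_e)e,\\
h_n&=(k_{nb}b+k_nn)\tfrac e{1+e}-(\lambda_{nb}b+\lambda_{nn}n)n .
\end{aligned}$$
The taxis terms are $g_w=g_p=g_e=0$ and
$$\begin{gathered}
g_f=\chi_f\rho fH(1-\tfrac f{10})\Gamma(p_r),\qquad g_m=\chi_m\rho mH(1-\tfrac m{10})\Gamma(p_r),\\
g_n=\chi_n\rho nH(1-\tfrac n{10})\Gamma(e_r),\qquad g_b=Ab\,(g_n-D_n\Gamma(n_r)),
\end{gathered}$$
where $\Gamma(y)=y/\sqrt{1+y^2/16}$ and $H(y)=y_+^6/(10^{-6}+y_+^6)$. The functions $G_p,G_e,\mathcal D$ are nonnegative, bounded and Lipschitz, with $G_p(1)=1$ and $G_e(1)=0$.

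At $r=R$ all the fluxes $J_z$ vanish, except that
$$p_r=-kR,\qquad k=k_{pb}/(D_pR_0).$$
At $r=L$, for ischemia level $\gamma\in[0,1)$,
$$z-z^0+\kappa J_z/D_z=0,\qquad \kappa=\gamma L/(1-\gamma).$$
We read the condition for $b$ as a total flux condition like the others; a factor $1/D_b$ is missing in [2, (2.18)].

Initially $R=R_0\le4$, $\rho=w=f=1$, $m=e=n=0$, $0\le b\le1$ and $p=p_0\ge0$, with $b=1$ and $p_0=0$ for $r\ge R_0+\varepsilon_0$. A *wound* is a choice of such data, as in [2, (2.24)], together with $k_{pb}>0$.

We use the constants listed in [2, §9]:
$$\begin{gathered}
L=5,\quad \beta=10,\quad D_w=0.5,\quad D_p=D_e=1,\quad D_f=D_m=0.05,\\
D_n=10^{-3},\quad D_b=7\cdot10^{-4},\quad \chi_f=\chi_m=A=0.1,\quad \chi_n=1,\\
\lambda_{wf}=0.227,\quad \lambda_{wm}=4.16,\quad k_w=\lambda_{wf}+\lambda_{wm},\quad \lambda_f=0.0052,\\
k_b=10k_n=10k_{nb}=0.216,\quad \lambda_{nn}=100\lambda_{nb}=2.25 .
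\end{gathered}$$
The constants not listed there are arbitrary positive numbers, subject to the hypotheses of each theorem.

Two balance conditions need care.

* In the notation of [2], $\lambda=\lambda_\rho$ and $1+\delta=2k_\rho/(5\lambda_\rho)$. The system in the conjecture includes relation (2.26) of [2], which says $\delta=0$. The listed values $k_\rho=5/16$ and $\lambda_\rho=0.1$ instead give $\delta=1/4$. We allow every $\delta\ge0$ and every $\lambda\in[1/10,1/8]$. This covers the listed pair, and also the correction of either number.
* The death rate $\mathcal D$ is a smoothing of the indicator of $w\notin[1/5,3]$. The state $X^0$ is an equilibrium only if $\mathcal D(1)=0$, as is used in [2, (2.28)]. The particular smoothing printed there leaves a positive tail, smaller than $2\cdot10^{-5}$ on $[0.9,1.1]$. Theorems A and B assume there is no tail. Theorem C allows one.

Put $R_\infty=\lim_{t\to\infty}R(t)$. A wound *closes* if $R_\infty=0$. It *heals* if it closes and $\int_\Omega(P+m)\to0$, that is, pressure and inflammation subside.

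### 1.2 Previous results

Friedman, Hu and Xue [2] proved the following.

* There is a unique global classical solution, with $X\ge0$ and $\rho<2$ (Theorem 6.1, Lemmas 4.2–4.3).
* The wound stays open if $\gamma$ is close to $1$ (Theorem 7.9).
* If $\gamma=0$, then $R'<0$ for all $t>0$ (Theorem 9.1).

Their finite-time estimates do not use (2.26) and are uniform in $\gamma$. With uniqueness, they give continuous dependence on $(\gamma,\delta)$ in the uniform norm on bounded time intervals; see the proof of their Theorem 7.9. We use these well-posedness facts.

They conjectured that there is $\gamma_*>0$ such that the wound closes for $\gamma<\gamma_*$ and stays open for $\gamma>\gamma_*$. They stated that closure is open even for $\gamma=0$. The model was developed further in [3, 4], but I know of no proof of closure for any $\gamma$, and of no non-closure result for small $\gamma$. The thresholds studied in [5, 6] concern different, nonlocal advection–diffusion models.

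### 1.3 New results

We use three hypotheses. Here $\nu_1=j_0^2/L^2>0.231$ is the first Dirichlet eigenvalue of the disc of radius $L$.

* **(H1)** $\mathcal D=0$ on $[0.9,1.1]$.
* **(H2)** $k_pk_m<(\lambda_{pf}+\lambda_p+D_p\nu_1)(\lambda_m+D_m\nu_1)$.
* **(H3)** $\lambda_{wf}\lambda_{ww}+\lambda_{wm}k_m/\lambda_m\le50$.

Condition (H2) says exactly that intact tissue is linearly stable against inflammation. Condition (H3) is used only in Theorem A(b).

**Theorem A (non-ischemic wounds).** *Assume (H1), (H2) and $\gamma=\delta=0$. For every $M$ there is $\varepsilon>0$ such that a wound with $k_{pb},\|p_0\|_\infty\le M$ and $\varepsilon_0\le\varepsilon$ heals in each of these cases:*

*(a) $R_0\le\varepsilon$;*

*(b) $k_{pb}\le\varepsilon$ and (H3) holds.*

*Moreover, every wound that heals satisfies $ct^{-1/2}\le R(t)\le Ct^{-1/2}$ for $t\ge1$, with some $c,C>0$.*

Let $\omega_*,\phi_*$ vanish at $r=L$ and solve, on the whole disc,
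$$(-D_w\Delta+2k_w)\omega_*+\lambda_{wf}\phi_*=-2k_w,\qquad(-D_f\Delta+\lambda_f/9)\phi_*=\lambda_f\omega_*/5.\tag{1.3}$$
Define
$$S_*=\phi_*+\frac{\omega_*}5,\qquad \chi=\frac{\chi_fH(0.9)}{D_f},\qquad c_1=LS_*'(L),\qquad c_2=\frac{2|S_*(0)|}\chi .$$
Then $1.99<\chi<2$. For orientation, $c_1\approx4.3$ and $c_2\approx0.32$.

**Theorem B (the threshold).** *Assume (H1) and (H2). Take any wound that heals when $\gamma=\delta=0$. For every $\eta\in(0,1)$, the following hold when $\gamma+\delta>0$ is small enough.*

*(a) If $\delta\ge(1+\eta)c_1\gamma^2$, the wound closes.*

*(b) If $0\le\delta\le(1-\eta)c_1\gamma^2$, it does not close, and*
$$1-\eta\le\frac{kR_\infty^2\log(1/\gamma)}{c_2\gamma}\le1+\eta .$$

**Theorem C (arbitrary wounds).** *Take any wound, without assuming (H1)–(H3).*

*(a) If $\delta>0$, the wound closes for all sufficiently small $\gamma\ge0$.*

*(b) If $\delta=0$, $0<\gamma<1$ and $\gamma\ge\max_{[0.9,1.1]}\mathcal D$, the wound does not heal.*

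Thus **the conjecture fails for the balanced model**. Each wound in Theorem A closes at $\gamma=0$ and stays open for every small $\gamma>0$. This includes the radius $R_0=8/3$ used in [2], for an open set of the unlisted constants. For other wounds, Theorem B shows that healing at $\gamma=0$ itself rules out a positive threshold.

For the unbalanced numbers listed in [2], Theorem C(a) proves closure at small $\gamma$, whatever the unlisted constants are. The simulations in [2] were stopped at 98% closure, so they could not distinguish closure from a small residual wound.

I do not prove that a large wound with a strong platelet signal heals at $\gamma=\delta=0$, and I have not checked (H2), (H3) or the smallness conditions against the remaining constants of [1]. For $\delta>0$ the threshold $\sqrt{\delta/c_1}$ is asymptotic; I do not claim a single exact threshold for fixed $\delta$.

**Method.** The wound edge creates a fibroblast excess $\chi kR^2\log(L/r)$. The logarithm beats the accompanying $O(R^2)$ loss of oxygen, and this drives closure. Ischemia creates a deficit of order $\gamma$ at the centre and of order $\gamma^2$ at $r=L$. These two deficits give $c_2$ and $c_1$.

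The main difficulty is to exclude a self-sustaining tissue flow. The pressure law has a corner at the healthy state, so the small-amplitude limit remains nonlinear and nonlocal. We prove a Liouville theorem for this limit, using the passivity method of feedback theory [7]. The other tools are classical: blow-up arguments, De Giorgi iteration and linear parabolic estimates [8].

## 2. Tools

Norms $\|\cdot\|_a$ are taken over $\Omega(t)$, and $L^a_{t,x}$ denotes a space-time norm over a bounded time interval. Put
$$d(t)=\|X-X^0\|_2,\qquad F(t)=kR(t)^2 .$$
Integrating (1.1) gives
$$q\le\|P\|_\infty\le10,\qquad q\le Cd,\qquad |v|/r+|v_r|\le C\|P\|_\infty,\qquad |v|\le Cq/r.$$
The wound closes if and only if $\int_0^\infty q=\infty$. Since the boundary moves with the flow, $\frac d{dt}\int_\Omega z=\int_\Omega\mathring z$.

Fix a smooth nonincreasing function $\ell$ with $\ell=\log(L/r)$ for $r\le4$ and $\ell=0$ for $r\ge4.5$. Set $\Lambda=F\ell$. Then $\Lambda_r=p_r$ at $r=R$, and
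$$|\Lambda_r|\le CF/r\le CkR,\qquad|\Delta\Lambda|\le CF,\qquad|\mathring\Lambda|\le C\|P\|_\infty(F+\Lambda).\tag{2.1}$$

A radial function extends into the hole by $z(r):=z(R+(R-r)/8)$. This extension is bounded on $L^a$ and $H^1$, uniformly for $0<R\le4$. Hence Sobolev and interpolation inequalities hold with constants independent of $R$.

**Lemma 2.1.** *Let $\mathring z=\nabla\cdot J+h$, with $J=Dz_r-g$, on $[t_1-1,t_1]$. Suppose the outward component of $J$ is nonpositive at boundary points where $z>0$. Suppose also that, on $\{z>0\}$,*
$$|g|\le Kz+g_0,\qquad h\le Kz+h_0,\qquad\text{where }\ \sup_t(\|g_0\|_4+\|h_0\|_2)\le N .$$
*Put $Z=\|z_+\|_{L^2_{t,x}}$. Then, with $C=C(D,K)$,*
$$\max z(t_1)\le C(Z+Z^{1/7}N^{6/7}),\qquad \sup_{t}\max z(t)\le C\big(\max z_+(t_1-1)+N\big).$$
*The second estimate also holds on shorter intervals.*

*Proof.* For $a\ge0$, test with $z_a=(z-a)_+$. Hölder's and Sobolev's inequalities give
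$$\frac d{dt}\|z_a\|_2^2+c\|\nabla z_a\|_2^2\le C\int_{z>a}z^2+CN^2|\{z>a\}|^{1/2}.$$
Use levels $a_j=a(1-2^{-j})$ and time intervals decreasing to $[t_1-\frac12,t_1]$. On the $j$th interval put
$$U_j=a^{-2}\Big(\sup_t\|z_{a_j}\|_2^2+\int\|\nabla z_{a_j}\|_2^2\,dt\Big).$$
The energy norm controls the $L^4_{t,x}$ and $L^3_tL^6_x$ norms. Chebyshev's inequality therefore gives
$$U_{j+1}\le C^j\big(U_j^2+(N/a)^2U_j^{3/2}\big),\qquad U_1\le C(Z^2/a^2+N^2Z/a^3).$$
So $U_j\to0$ if $U_1\le c\min(1,a^4/N^4)$. This holds when $a\ge C(Z+Z^{1/7}N^{6/7})$.

For the second estimate, take $a\ge2\max z_+(t_1-1)$, omit the time cutoffs, and bound $Z$ by Gronwall's inequality. ∎

The boundary hypothesis holds for $\pm(z-z^0)$ for every diffusing component except $p$. It holds for $p$ too if we use the flux $D_p(p_r-\Lambda_r)$ and add $D_p\Delta\Lambda$ to the source.

**Lemma 2.2.** *Let $\Sigma=[4.75,L]$ and $\kappa>0$. Suppose that on $\Sigma\times[t_1-1,t_1]$,*
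$$\|z\|_{L^\infty}+\|\dot z-D\Delta z\|_{L^4}\le\eta,\qquad |z+\kappa z_r|\le\kappa\eta\ \text{ at }r=L.$$
*Then $|z(r,t_1)|\le C\eta(\kappa+L-r)$ on $\Sigma$, with $C$ independent of $\kappa$.*

*Proof.* Put $\tau=t-t_1+1$. Solve $\dot\zeta-D\Delta\zeta=|\dot z-D\Delta z|+\eta$, with $\zeta=0$ at $\tau=0$ and at $r=L$, and $\zeta=\eta\tau$ at $r=4.75$. The $W^{2,1}_4$ estimate in one space dimension gives $|\zeta_r|\le C_1\eta$. The maximum principle gives $\tau|z|\le\zeta+(C_1+1)\kappa\eta$. ∎

**Lemma 2.3.** *(a) Let $y_\pm=\|(\rho-1)_\pm\|_\infty$. Almost everywhere on $\{y_\pm>0\}$,*
$$y_\pm'\le-\lambda y_\pm+\lambda\max_\Omega\big(\pm(s-1)\big).$$

*(b) Suppose $R_\infty>0$ and $s$ is bounded. For every nonnegative $\zeta\in C^1_c(R_\infty,L)$, the integral $\int_0^T\!\int_\Omega\zeta(s-1)$ is bounded above as $T\to\infty$.*

*Proof.* Equation (1.2) reads
$$\dot\rho=-\rho\theta+\lambda(s-1)-\lambda(1+s)(\rho-1).\tag{2.2}$$
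We have $\theta\ge0$ at a maximum of $\rho$, and $\theta\le0$ where $\rho<1$. This proves (a).

For (b), at large times,
$$\frac d{dt}\int\rho\zeta=\int\rho v\zeta_r+\int\zeta\mathring\rho\ge\lambda\int\zeta(s-1)-Cq .$$
Here $\rho$ is bounded and $q$ is integrable. ∎

## 3. Arbitrary wounds: proof of Theorem C

**Lemma 3.1.** *If $\gamma\le\bar\gamma<1$ and $\int_t^{t+1}q\to0$, then $\limsup_{t\to\infty}\|X\|_\infty\le C$, uniformly for $\gamma\le\bar\gamma$.*

*Proof.* The taxis terms of $f,m,n$ vanish where the corresponding density exceeds $10$. Since $\theta\ge-q\ge-10$, the maximum principle gives $n\le10$. At a maximum with $f>10$ we have $\dot f\le(q-\lambda_f)f$. At a maximum with $w>2$ we have $\dot w\le(q-\lambda_{wm})w$. This bounds $f$ and $w$.

Next, $h_b\le C$ and $|vb|+|g_b|\le Kb$. For large $a$, the function
$$\zeta=(1+2aL\kappa)\exp(aL^2)-\exp(ar^2)$$
satisfies $D_b\Delta\zeta+K|\zeta_r|\le-1$ and $\zeta(L)+\kappa\zeta_r(L)=0$. Test the $b$ equation with $\zeta$ and integrate by parts twice. The terms at $r=L$ add up to the constant $2\pi LD_b|\zeta_r(L)|$, and the term at $r=R$ is nonpositive. Hence
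$$\frac d{dt}\int b\zeta\le C-\int b,$$
which bounds $\int b\zeta$.

Now test with $(b-1)_+$ and use the interpolation inequality $\|z\|_2\le\eta\|\nabla z\|_2+C_\eta\int|z|\zeta$. This bounds $\|b\|_2$, and Lemma 2.1 bounds $\|b\|_\infty$. The maximum principle then bounds $m$ and $e$. Finally, the $L^2$ energy estimate, with damping $-\lambda_pp$, and Lemma 2.1 bound $p$. ∎

**Proof of Theorem C(a).** Let $\gamma\le1/2$ and suppose $R_\infty>0$. By Lemma 3.1, the sources and taxis terms of $z=w-1$ and $z=f-1$ are eventually bounded, uniformly in $\gamma$. For large $t$ the energy estimate gives
$$\int_t^{t+1}\big(\|\nabla z\|_2^2+\kappa^{-1}z(L)^2\big)\le C.$$
Here and below the boundary term is omitted if $\kappa=0$. Thus, for $r\ge4$,
$$\int_t^{t+1}(s(r,\tau)-1)\,d\tau\ge\delta-C\sqrt{\kappa+L-r}.$$
For small $\gamma$ this contradicts Lemma 2.3(b), with $\zeta$ supported near $L$. ∎

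The next proposition contains Theorem C(b).

**Proposition 3.2.** *Let $\delta=0$ and $\max_{[0.9,1.1]}\mathcal D\le\gamma<1$. If the wound heals, then $\gamma=0$, the solution is bounded, and $d(t)\to0$.*

*Proof.* The solution is bounded by Lemma 3.1. Integrating the equations gives
$$\Big(\int p\Big)'\le CF+C\!\int m-\lambda_p\!\int p,\quad\Big(\int e\Big)'\le C\!\int m-\lambda_e\!\int e,\quad\Big(\int n\Big)'\le C\!\int e-\lambda_{nn}\!\int n^2 .$$
So $p,m,e,n\to0$ in $L^2$. Their energy estimates give $\int_t^{t+1}(\|p_r\|_2^2+\|n_r\|_2^2)\to0$. Hence $g_f,g_b\to0$ in $L^2_{t,x}$ on unit intervals. Also $v\to0$.

By the energy estimates and the Aubin–Lions lemma, time translates of $(w,f,b)$ converge in $L^2_{t,x}$ along subsequences. The limits are bounded solutions on the whole disc, for all $t\in\mathbb R$, of the equations for $w,f,b$ with $v=p=m=e=n=0$. In each limit $b\equiv1$, because $(b-1)h_b\le0$ and the boundary condition is absorbing.

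The limits form a compact, translation-invariant family of classical solutions. Let $w_\pm$ and $f_\pm$ be the extreme values over this family. They are attained, and $f_->0$ by the strong maximum principle. Put $a=\lambda_{wf}/(2k_w)<0.026$, so that
$$h_w=2k_w\big[1-\gamma-w(1+a(f-1))\big].$$
With $x=(w_+-1)_+$, the maximum principle gives
$$x\le\frac{(a(1-f_-)-\gamma)_+}{1-a}<0.027,\qquad f_+\le1+2x,\qquad w_-\ge1-\gamma-2ax .\tag{3.1}$$
For the bound on $f_+$ we used $10-9/G(w)=1+\frac95(1-1/w)$.

If $\gamma>a$, then $x=0$ and $a(1-f_-)<\gamma$. If $\gamma\le a$, then $0.97<w<1.03$, so $\mathcal D(w)\le\gamma$. The minimum principle for $f$ then gives
$$1-f_-\le2(\gamma+2ax)+19\gamma.$$
Thus $a(1-f_-)\le0.55\gamma+0.003x$, and (3.1) again forces $x=0$.

Suppose $\gamma>0$. In both cases $f_+\le1$, and $h_w<0$ where $w=1$. The maximum principle and Hopf's lemma give $w_+<1$. Apply Lemma 2.1 to $f-1$ and to $w-w_+$ in the original solution. For the latter, the bounded flux at $r=L$ is absorbed into $g$ and $h$ with a cutoff. We obtain $\limsup_{t\to\infty}\max s<1$. By Lemma 2.3(a), $P\equiv0$ after a finite time. This contradicts closure.

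So $\gamma=0$, and the inequalities above give $w_\pm=f_\pm=1$. Lemmas 2.1 and 2.3(a) show that $w,f,b,\rho\to1$ uniformly. ∎

## 4. The small-amplitude limit

From now on assume (H1), (H2) and $\gamma+\delta\le1/2$. Call a solution *$M$-bounded at $t_0$* if $kR\le M$ and $\|X\|_\infty\le M$ at that time. In Sections 4–6, constants in the general estimates may depend on $M$, but not otherwise on $k,R,\gamma,\delta$.

Remove the logarithmic singularities by setting
$$\tilde p=p-\Lambda,\qquad\tilde f=f-1-\chi\Lambda,\qquad\mathcal Z=\{w-1,\tilde f,b-1,\tilde p,m,e,n\}.$$
Then $\tilde p_r(R)=0$ and $J_f=D_f\tilde f_r-\tilde g$, where $\tilde g=g_f-D_f\chi\Lambda_r$. Also put $g^\sharp=g_f-D_f\chi p_r$. For bounded solutions,
$$|\tilde g|\le C\big(|\tilde p_r|+(|\rho-1|+|f-1|)|\Lambda_r|+|\Lambda_r|^3\big),\tag{4.1}$$
$$|g^\sharp|\le C(|\rho-1|+|f-1|)|p_r|+C\min(p_r^2,|p_r|^3).\tag{4.2}$$

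**Lemma 4.1.** *Suppose a solution is $M$-bounded at $t_0$ and $d\le1$ on $[t_0,t_1]$. Then $\|X\|_\infty\le C$ on this interval. There is also an energy $\mathcal E\geq0$, with $\mathcal E+F^2$ comparable to $d^2+F^2$, such that*
$$\mathcal E'+c\sum_{z\in\mathcal Z}\big(\|\nabla z\|_2^2+\kappa^{-1}z(L)^2\big)\le C\big(\mathcal E+(F+\gamma+\delta)^2\big).\tag{4.3}$$

*Proof.* For the uniform bound, apply Lemma 2.1 successively to $n$, $b-1$, $w-1$, $f-1$, $m$, $e$ and $p$.

The reaction terms vanish at $X=X^0$, $\gamma=\delta=0$. With (2.1), this shows that all sources in the equations for $\rho-1$ and $z\in\mathcal Z$ are $O(d+F+\gamma+\delta)$ in $L^2$. Moreover,
$$\|\Lambda_r\|_\infty\le CM,\qquad\|\Lambda_r^3\|_2\le CF^3/R^2\le CM^2F.$$
Hence
$$\|\tilde g\|_2\le C(\|\tilde p_r\|_2+d+F),\qquad\|g_b\|_2\le C(\|n_r\|_2+d),\qquad\|g_m\|_2+\|g_n\|_2\le Cd.$$
Add the $L^2$ energy inequalities of $\rho-1$ and of all $z\in\mathcal Z$, with large weights on $\tilde p$ and $n$. ∎

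The limit problem has parameters $\hat\gamma,\hat\delta,\hat F\ge0$. It is posed on the fixed annulus $\hat R<r<L$, or on the disc if $\hat R=0$:
$$\begin{aligned}
u_t&=-2\lambda u+\lambda(S+\hat\delta)-\theta,\qquad S=\phi+\omega/5,\\
\omega_t&=D_w\Delta\omega-2k_w(\omega+\hat\gamma)+k_wB-\lambda_{wf}(\phi+\lambda_{ww}p)-\lambda_{wm}m-\theta,\\
\phi_t&=D_f\Delta(\phi-\chi p)+\lambda_f(\omega/5-\phi/9)-\theta,\\
B_t&=D_b\Delta B-k_bB-\theta,\\
p_t&=D_p\Delta(p-\hat F\ell)+D_p\hat F\Delta\ell+k_pm-(\lambda_{pf}+\lambda_p)p,\\
m_t&=D_m\Delta m+k_mp-\lambda_mm,\\
\theta&=\beta u_+-q,\qquad q=\frac\beta{\pi(L^2+\hat R^2)}\int u_+ .
\end{aligned}\tag{4.4}$$
Here $\Delta\ell$ is taken pointwise. The functions $\omega$, $\phi-\chi p$, $B$, $p-\hat F\ell$ and $m$ lie in $L^2_{\rm loc}(dt;H^1)$. They vanish at $r=L$ and satisfy the weak Neumann condition at $r=\hat R$ if $\hat R>0$. An *ancient solution* means a solution on $(-\infty,0]$ that is bounded in $L^2$.

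**Lemma 4.2.** *Let $X_j$ be uniformly bounded solutions on $[-T_j,0]$, with $T_j\to\infty$ and $k_jR_j\le M$. Let $\varepsilon_j\to0$, and suppose*
$$(\gamma_j,\delta_j,F_j(0))/\varepsilon_j\to(\hat\gamma,\hat\delta,\hat F),\qquad R_j(0)\to\hat R,\qquad\sup_T\limsup_j\sup_{[-T,0]}\frac{d_j}{\varepsilon_j}<\infty .$$
*Then a subsequence of $(X_j-X^0)/\varepsilon_j$, extended by zero, converges in $L^2_{t,x}$ on bounded intervals. The limit is $(u,\omega,\phi,B,p,m,0,0)$, an ancient solution of (4.4). Also $q_j/\varepsilon_j\to q$ locally uniformly.*

*Proof.* All statements refer to bounded time intervals. Since $q_j=O(\varepsilon_j)$, the functions $R_j$ and $F_j/\varepsilon_j$ tend to constants. Lemma 2.1 gives $w_j,f_j\to1$ uniformly. Lemma 2.3(a), started far in the past, gives $\rho_j\to1$ uniformly. So $v_j\to0$ in $C^1$.

*Diffusing components.* By (4.3), each $z/\varepsilon_j$ with $z\in\mathcal Z$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, and its trace at $L$ tends to zero. The Aubin–Lions lemma gives strong convergence away from the inner boundary. The uniform $L^4_{t,x}$ bound gives it on the whole domain.

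The reaction terms differ from their linearizations by $O(\varepsilon_j^2)$ in $L^1$. Since $F_j\le MR_j$,
$$\|\Lambda_r\|_2^2\le CF_j^2\log(LM/F_j)=o(\varepsilon_j).$$
With (4.2), this shows that $g^\sharp$, $g_m$, $g_n$ and $g_b+AD_nn_r$ are $o(\varepsilon_j)$ in $L^1_{t,x}$. We can therefore pass to the limit in the weak formulations, with test functions that need not vanish at the inner boundary.

The limit of $e_j/\varepsilon_j$ is a bounded solution of a damped heat equation on $(-\infty,0]$, so it vanishes. The same then holds for $n_j/\varepsilon_j$.

*The matrix.* The identity $\frac d{dt}\int(\rho-1)_+=\int_{\rho>1}(\mathring\rho-\theta)$ shows that $q_j/\varepsilon_j$ is uniformly Lipschitz. So a subsequence converges uniformly.

Let $U_j$ be $(\rho_j-1)/\varepsilon_j$ in Lagrangian coordinates based at time $0$, extended by zero. The flow maps tend to the identity in $C^1$. By (2.2),
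$$\partial_tU_j=-\beta(U_j)_+-2\lambda U_j+\mathcal S_j,$$
where $\mathcal S_j\to q+\lambda(S+\hat\delta)$ on the limit domain, strongly in $L^2_{t,x}$. Since $U\mapsto U_+$ is monotone,
$$\limsup_{i,j\to\infty}\|U_i(t)-U_j(t)\|_2\le C\exp(-2\lambda T)\quad\text{for every }T.$$
Thus $U_j$ converges strongly, which identifies the limits of $P_j/\varepsilon_j$ and $\theta_j/\varepsilon_j$. ∎

## 5. Liouville theorems

Write $\langle\cdot\rangle$ for the spatial mean and $\operatorname{sd}$ for the spatial standard deviation.

**Lemma 5.1.** *Problem (1.3) has a unique solution. It satisfies $S_*<0$ on $[0,L)$, $S_*'(L)>0$, and*
$$\operatorname{sd}(S_*)\le0.34\,|\langle S_*\rangle| .$$

*Proof.* Put $V=-\omega_*$ and $Y=-5\phi_*$, so that $S_*=-(V+Y)/5$ and
$$(-D_w\Delta+2k_w)V=2k_w-\lambda_{wf}Y/5,\qquad(-D_f\Delta+\lambda_f/9)Y=\lambda_fV.$$
With $I_0,I_1$ the modified Bessel functions, let
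$$x=L\sqrt{2k_w/D_w}=20.945\ldots,\qquad V_0=1-\frac{I_0(xr/L)}{I_0(x)},\qquad Y_0=0.65\Big(1-\frac{r^2}{L^2}\Big).$$
Note that $-D_f\Delta Y_0=\lambda_f$. The map $V\mapsto Y\mapsto V$ is a contraction in $L^\infty$ and preserves $\{0\le V\le1\}$. By the maximum principle, its fixed point satisfies
$$0\le Y\le Y_0,\qquad0.996V_0\le V\le V_0.$$
This proves the sign statements.

Let $\varrho=I_1(x)/I_0(x)\in(0.974,0.977)$. The standard Bessel integrals give $\langle1-V_0\rangle=2\varrho/x$ and $\langle(1-V_0)^2\rangle=1-\varrho^2$. Hence
$$\langle V\rangle\ge0.996\langle V_0\rangle\ge0.903,\qquad\operatorname{sd}(V)\le0.207+0.004 .$$
Since $|D_f\Delta Y|\le\lambda_f$, we have $|Y'|\le|Y_0'|$. So $\operatorname{sd}(Y)\le\operatorname{sd}(Y_0)<0.188$. Both $Y_0$ and $V_0$ decrease, so $\langle Y_0V_0\rangle\ge\langle Y_0\rangle\langle V_0\rangle$. Therefore
$$\langle Y\rangle=\langle Y_0(V-Y/9)\rangle\ge0.325\cdot0.903-0.65^2/27>0.277 .$$
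Finally, $(0.211+0.188)/(0.903+0.277)<0.34$. ∎

Put $u_*=S_*/2$. The next proposition is the central step.

**Proposition 5.2.** *Let $\hat F=\hat\delta=0$, and suppose $\hat\gamma=0$ or $\hat R=0$. The only ancient solution of (4.4) is $\hat\gamma(u_*,\omega_*,\phi_*,0,0,0)$.*

*Proof.* **Step 1: the response to the flow.** Every eigenvalue $\nu$ of the radial operator $-\Delta$ satisfies $\nu\ge\nu_1$, as one sees by extending functions by a constant into the hole. So (H2) gives $p=m=0$.

Regard $\theta$ as a given input. The remaining linear system is exponentially stable: it is triangular apart from the $(\omega,\phi)$ block, where $\frac{\lambda_f}5\|\omega\|_2^2+\lambda_{wf}\|\phi\|_2^2$ is a strict Lyapunov function. Thus
$$u-\hat\gamma u_*=-\mathcal T\theta,$$
where $\mathcal T$ is a causal convolution in time whose kernel decays exponentially in operator norm.

At time frequency $z=i\tau$ and eigenvalue $\nu$, put
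$$\mu=D_f\nu+\lambda_f/9>0.012,\qquad a_f=z+\mu,\qquad a_b=z+D_b\nu+k_b,\qquad a_w=z+D_w\nu+2k_w .$$
Solving the linear equations gives the multiplier
$$\mathcal T=\frac{1+\lambda/a_f+\lambda\mathcal R}{z+2\lambda},\qquad\mathcal R=\frac W5\Big(1+\frac{\lambda_f}{a_f}\Big),\qquad W=\frac{1+k_w/a_b-\lambda_{wf}/a_f}{a_w+\lambda_{wf}\lambda_f/(5a_f)} .$$

Both $k_w/a_b$ and $\lambda_{wf}/a_f$ lie in the complex disc with diameter $[0,20.4]$. The denominator of $W$ has real part at least $8.774$. Hence $|W|<2.44$ and $|\mathcal R|<0.7$. Also
$$|zW|\le\frac{|\tau|+4.614}{\sqrt{\tau^2+8.774^2}-0.02}<1.14,$$
so $|z\mathcal R|<0.231$. Since $2\lambda\le1/4$,
$$|(z\pm2\lambda)\mathcal R|<0.3 .\tag{5.1}$$

**Step 2: passivity.** A direct computation gives
$$|z+2\lambda|^2\operatorname{Re}\mathcal T=\lambda\Big[1+\frac{\mu(\mu+2\lambda)}{|a_f|^2}+\operatorname{Re}\big((2\lambda-z)\mathcal R\big)\Big].$$
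In Steps 2 and 3, norms are $L^2$ norms over $t\in\mathbb R$ with normalized spatial measure, and $\mu$ also denotes the corresponding operator. For an input $\vartheta\in L^2$, define
$$y=(\partial_t+2\lambda)^{-1}\vartheta,\qquad N_0=\|y\|,\qquad N_1=\big\|\sqrt{\mu(\mu+2\lambda)}\,(\partial_t+\mu)^{-1}y\big\| .$$
By Plancherel's theorem and (5.1),
$$\int\langle\vartheta\,\mathcal T\vartheta\rangle\,dt\ge\lambda(0.7N_0^2+N_1^2).\tag{5.2}$$

**Step 3: a correction for the ischemic profile.** Define a Lipschitz function by
$$\alpha(\xi)=\min\{1,\ \xi_+/|\langle\hat\gamma u_*\rangle|\}$$
if $\hat\gamma>0$, and by $\alpha=0$ otherwise. We claim that
$$\int\big\langle\vartheta\,\big[-\mathcal T\vartheta+\alpha(-\langle\mathcal T\vartheta\rangle)\,\hat\gamma u_*\big]\big\rangle\,dt\le0,\tag{5.3}$$
provided $\langle\vartheta\rangle\equiv0$ when $\hat\gamma>0$.

For $\hat\gamma=0$ this follows from (5.2). Otherwise the domain is the disc and $\langle y\rangle=0$. In frequency variables,
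$$(z+2\lambda)\langle\mathcal T\vartheta\rangle=\lambda\Big\langle\frac{2\lambda-\mu}{a_f}\,y\Big\rangle+\lambda\langle(z+2\lambda)\mathcal Ry\rangle .$$
We have
$$\frac{(2\lambda-\mu)^2}{\mu(\mu+2\lambda)}\le1+\frac{2\lambda}\mu,\qquad\langle\mu^{-1}1\rangle\le\frac{L^2}{8D_f}=62.5,\qquad1+\frac{62.5}4<4.1^2 .$$
The Cauchy–Schwarz inequality in space therefore gives
$$\|(\partial_t+2\lambda)\langle\mathcal T\vartheta\rangle\|\le\lambda(4.1N_1+0.3N_0).$$

Put $a(t)=\alpha(-\langle\mathcal T\vartheta\rangle)$. The Lipschitz bound on $\alpha$ gives
$$\|2\lambda a-a'\|^2=4\lambda^2\|a\|^2+\|a'\|^2\le\frac{\|(\partial_t+2\lambda)\langle\mathcal T\vartheta\rangle\|^2}{\langle\hat\gamma u_*\rangle^2}.$$
Integrate by parts in time, and use $\langle y\rangle=0$ and Lemma 5.1:
$$\int a\,\langle\vartheta\,\hat\gamma u_*\rangle\,dt=\int(2\lambda a-a')\langle y\,\hat\gamma u_*\rangle\,dt\le0.34\,\lambda N_0(4.1N_1+0.3N_0).$$
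This is at most the right side of (5.2), because $1.394^2<4\cdot0.598$. So (5.3) holds.

**Step 4: the pressure law has the opposite sign.** Since $\langle\theta\rangle\ge0$,
$$\langle\theta u\rangle\ge\beta^{-1}\langle\theta^2\rangle+q\langle u_-\rangle .$$
Since $u_*\le0$, we have $\langle\theta\,\hat\gamma u_*\rangle\le q|\langle\hat\gamma u_*\rangle|$. With $a=\alpha(\langle u-\hat\gamma u_*\rangle)$, the definition of $\alpha$ gives $\langle u_-\rangle\ge(1-a)|\langle\hat\gamma u_*\rangle|$. Therefore, at every time,
$$\big\langle\theta\,[-\mathcal T\theta+a\hat\gamma u_*]\big\rangle=\big\langle\theta\,[u-(1-a)\hat\gamma u_*]\big\rangle\ge\beta^{-1}\langle\theta^2\rangle .\tag{5.4}$$

Apply (5.3) to $\vartheta=\theta\mathbf 1_{[t_1,0]}$. This is allowed because $\langle\theta\rangle=0$ on the disc. For $t\ge t_1$,
$$\|(\mathcal T\theta-\mathcal T\vartheta)(t)\|_2\le C\exp(-c(t-t_1))\,E(t_1),\qquad E(t_1)=\int_{-\infty}^{t_1}\exp(-c(t_1-t))\|\theta(t)\|_2\,dt .$$
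So (5.4) gives $\int_{t_1}^0\langle\theta^2\rangle\le CE(t_1)$. Since $E$ is bounded, $\theta$ is square integrable on $(-\infty,0]$. Then $E(t_1)\to0$ as $t_1\to-\infty$, so $\theta=0$. Stability of the linear system finishes the proof. ∎

**Proposition 5.3.** *Suppose an ancient solution of (4.4) has $q\equiv0$. Then $\hat\delta=0$. Moreover $\hat F=0$ if $\hat R=0$, and also if $\hat\gamma=0$ and (H3) holds.*

*Proof.* We have $u\le0$ and $\theta=0$. The system is now linear and stable, with constant forcing, so the solution is stationary. Thus $B=0$ and $S+\hat\delta=2u\le0$. Since $S(L)=0$, we get $\hat\delta=0$.

Let $\hat R=0$. The radial function $S-\chi\hat F\ell$ lies in $H^1_0$, so it is $O(\sqrt{\log(L/r)})$ by the Cauchy–Schwarz inequality. If $\hat F>0$, then $S\to+\infty$ at the origin, a contradiction.

Now let $\hat R>0$, $\hat\gamma=0$ and $\hat F>0$, and assume (H3). Testing the $(p,m)$ equations with their negative parts and using (H2) gives $p,m\ge0$. So $\bar p=\max p>0$ and $m\le k_m\bar p/\lambda_m$.

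Put $\bar\omega=\max(-\omega)\ge0$. From $S\le0$ we get $\phi\le\bar\omega/5$. The maximum principle for $\omega$ and (H3) give
$$(2k_w-\lambda_{wf}/5)\bar\omega\le50\bar p,\qquad\text{so}\qquad\bar\omega\le5.73\bar p.$$
Also $-D_f\Delta(\phi-\chi p)\ge-\frac29\lambda_f\bar\omega$. Comparison with $Y_0$ gives $\phi-\chi p\ge-\frac29\cdot0.65\,\bar\omega$. At a maximum of $p$ we obtain
$$\chi\bar p\le0.345\,\bar\omega<1.98\,\bar p,$$
which contradicts $\chi>1.99$. ∎

## 6. Nonlinear stability and proof of Theorem A

**Proposition 6.1.** *For every $M$ there are $\varepsilon,c,C>0$ with the following property. If a solution is $M$-bounded at $t_0$ and $d(t_0)+F(t_0)+\gamma+\delta\le\varepsilon$, then for $t\ge t_0$,*
$$d(t)\le C\big(\exp(-c(t-t_0))\,d(t_0)+F(t)+\gamma+\delta\big),\tag{6.1}$$
$$1/F(t)\le C\exp\big(C(\gamma+\delta)(t-t_0)\big)\,\big(1/F(t_0)+t-t_0\big).\tag{6.2}$$

*Proof.* Suppose (6.1) fails. For each $j\ge2$ there is then a solution for which
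$$E_j(t)=\exp(-(t-t_0)/j)\,d(t_0)+F(t)+\gamma+\delta$$
satisfies $E_j(t_0)\le j^{-2}$, and $d=jE_j$ at a first time $t_j$.

Before $t_j$ we have $d\le1/j$, so $q\le C/j$. Since $F'=-2qF$,
$$E_j(t)\le\exp(C(t_j-t)/j)\,E_j(t_j).$$
With (4.3) this gives $j\le C\exp(C(t_j-t_0))$, so $t_j-t_0\to\infty$.

Shift $t_j$ to $0$ and apply Lemma 4.2 with $\varepsilon_j=d(t_j)$. The limit has $\hat\gamma=\hat\delta=\hat F=0$, so it vanishes by Proposition 5.2. Hence $\int_{t_j-1}^{t_j}d^2=o(\varepsilon_j^2)$. Then (4.3) gives $d(t_j)=o(\varepsilon_j)$, a contradiction.

Finally, (6.1) gives
$$(1/F)'=2q/F\le C+C\big(\gamma+\delta+\exp(-c(t-t_0))\big)/F,\tag{6.3}$$
and (6.2) follows by Gronwall's inequality. ∎

**Proof of Theorem A.** The initial data satisfy $d(0)\le C\sqrt{\varepsilon_0}$, $kR_0=k_{pb}/D_p$ and $F(0)=k_{pb}R_0/D_p$. So Proposition 6.1 applies at $t_0=0$ when $\varepsilon$ is small. By (6.2), $F$ decays no faster than $1/t$. Thus (6.1) gives $d\le CF$ for large $t$, with $C=C(M)$.

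Suppose there is a sequence of such wounds, with $\varepsilon\to0$, that do not close. Put $\varepsilon_j=F_j(\infty)>0$. Choose $t_j$ so large that, on $[t_j-j,\infty)$,
$$F_j\le2\varepsilon_j,\qquad d_j\le C\varepsilon_j,\qquad\int_{t_j-j}^\infty q_j\le\varepsilon_j/j .$$
Lemma 4.2 gives an ancient solution with $\hat\gamma=0$, $\hat F\ge1$ and $q\equiv0$. In case (a) it has $\hat R=0$, and in case (b) condition (H3) holds. Both contradict Proposition 5.3. So the wound closes, and $d\le CF\to0$ shows that it heals.

Now take any wound that heals. By Proposition 3.2, Proposition 6.1 applies at some late time. Hence $F\ge c/t$ and $d\le CF$ for large $t$.

There is an integer $j$ such that
$$\int_{t-j}^tq\ge F(t)/j\qquad\text{for all }t\ge2j.$$
Otherwise Lemma 4.2, with $\varepsilon_j=F(t_j)$ at times $t_j$ where this fails, would give an ancient solution with $\hat R=0$, $\hat F=1$ and $q\equiv0$.

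Since $q$ is bounded, it follows that
$$\frac1{F(t)}-\frac1{F(t-j)}=\int_{t-j}^t\frac{2q}F\ge c>0 .$$
So $F\le C/t$, which completes the proof of the rate. ∎

## 7. The threshold: proof of Theorem B

Fix a wound that heals at $\gamma=\delta=0$. Constants may now depend on this wound. By Proposition 3.2 and continuous dependence, there is a fixed time $t_0$ at which Proposition 6.1 applies for all small $\gamma+\delta$, with $c\le R(t_0)\le1$. Since $R$ is nonincreasing, continuous dependence also gives
$$R_\infty\to0\quad\text{as }\gamma+\delta\to0.\tag{7.1}$$

We need pointwise expansions of $s$, both up to the shrinking wound edge and to second order at $r=L$.

**Lemma 7.1.** *Consider any sequence of parameters and times $t\ge t_0$ with $0<\gamma\to0$ and $\delta+F(t)=o(\gamma)$. Put $\varepsilon=\gamma+F(t)\log(L/R(t))$. At time $t$, uniformly in $\Omega(t)$,*
$$s-1=\gamma S_*+\chi\Lambda+o(\varepsilon).\tag{7.2}$$
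*If also $\varepsilon=O(\gamma)$, then $\|\rho-1\|_\infty=O(\gamma)$ and, uniformly in $\Sigma=[4.75,L]$,*
$$s-1=\delta+\gamma\big(S_*(r)-\kappa S_*'(L)\big)+o(\gamma)(\kappa+L-r).\tag{7.3}$$

*Proof.* By (6.2), $t-t_0\ge1/\gamma$. On the window $[t-\gamma^{-1/2},t]$, inequality (6.3) shows that $1/F+1/\gamma$ has logarithmic derivative $O(\gamma)$. So $F=(1+o(1))F(t)$ and $d\le C\gamma$ there. All times in this window satisfy the hypotheses, with an equivalent $\varepsilon$. Each estimate below therefore holds uniformly on the window.

By Lemma 4.2 and Proposition 5.2,
$$X-X^0=\gamma(u_*,\omega_*,\phi_*,0,0,0,0,0)+o(\varepsilon)\quad\text{in }L^2_{t,x}.\tag{7.4}$$

**Step 1: the PDGF gradient.** Lemma 2.1, with $N=O(\varepsilon)$ and $Z=o(\varepsilon)$, gives $m,\tilde p=o(\varepsilon)$ uniformly. Write
$$\dot{\tilde p}=D_p\Delta\tilde p+h,\qquad|h|\le C(|\tilde p|+m+\Lambda+F).$$
Then $h=O(\varepsilon)$ uniformly, and $h=o(\varepsilon)$ both in $L^2$ and uniformly on $\Sigma$. The energy estimate and Lemma 2.2 give
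$$\|\tilde p_r\|_{L^2_{t,x}}=o(\varepsilon),\qquad p=o(\varepsilon)(\kappa+L-r)\ \text{ on }\Sigma .\tag{7.5}$$
In particular $y=\tilde p_r$ is $o(\varepsilon)$ at $r=L$, by the boundary condition. It vanishes at $r=R$, and it satisfies weakly
$$\mathring y=\nabla\cdot(D_py_r+h)+\frac vr\,y-\frac{D_py}{r^2}-\frac hr .$$
Where $|y|>\varepsilon$, the last two terms multiplied by $\operatorname{sgn}y$ add up to at most $h^2/(4D_p\varepsilon)\le C\varepsilon$. Lemma 2.1, applied to $\pm y-\varepsilon$, gives $\|\tilde p_r\|_\infty\le C\varepsilon$.

**Step 2: proof of (7.2).** We have $\|\Lambda_r\|_\infty\le CkR\le C\gamma^{1/2}$ and $\|X-X^0\|_4\le Cd^{1/2}\le C\gamma^{1/2}$. So (4.1) gives $\|\tilde g\|_4\le C\varepsilon$.

Apply Lemma 2.1 to $\pm(w-1-\gamma\omega_*)$ and $\pm(\tilde f-\gamma\phi_*)$, keeping the fluxes $\pm J_w$ and $\pm J_f$. The boundary hypothesis holds because $\omega_*(L)=\phi_*(L)=0$. Here $N=O(\varepsilon)$, and $Z=o(\varepsilon)$ by (7.4). Thus, uniformly,
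$$w-1=\gamma\omega_*+o(\varepsilon),\qquad f-1=\gamma\phi_*+\chi\Lambda+o(\varepsilon).\tag{7.6}$$
This proves (7.2).

**Step 3: oxygen near $r=L$.** Assume now that $\varepsilon=O(\gamma)$. Lemma 2.3(a), applied across the window, gives $\|\rho-1\|_\infty=O(\gamma)$. With (7.4) this yields $\theta=o(\gamma)$ in $L^4_{t,x}$.

By (4.3) and the one-dimensional Sobolev inequality, $b-1=O(\gamma)$ in $L^6_{t,x}$ on $\Sigma$. So $b-1=o(\gamma)$ in $L^4_{t,x}$ there, again by (7.4).

The function $z=w-1-\gamma(\omega_*-\kappa\omega_*'(L))$ satisfies $z+\kappa z_r=0$ at $L$. By (1.3) and (7.6), on $\Sigma$ it is $o(\gamma)$ uniformly, and $\dot z-D_w\Delta z=o(\gamma)$ in $L^4_{t,x}$. Lemma 2.2 gives
$$w-1=\gamma(\omega_*-\kappa\omega_*'(L))+o(\gamma)(\kappa+L-r).\tag{7.7}$$

**Step 4: fibroblasts near $r=L$.** We remove the linear taxis term by setting
$$\Psi=f-1+c_0p,\qquad c_0=\frac{D_f\chi}{D_p-D_f}.$$
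The flux of $\Psi$ is $J_f+c_0J_p=D_f\Psi_r-g^\sharp$. At $r=L$,
$$\Psi+\kappa(\Psi_r-g^\sharp/D_f)=-\chi p .$$

Let $\zeta$ be a cutoff equal to $1$ on $\Sigma$ and supported in $r>4.5$. By (4.2) and Step 1, $\zeta g^\sharp$ is $O(\gamma^2)$ uniformly and $o(\gamma^2)$ in $L^2_{t,x}$. Let $\Psi_1$ solve
$$\dot\Psi_1=\nabla\cdot(D_f\Psi_{1,r}-\zeta g^\sharp),\qquad\Psi_1(\cdot,t-2)=0,$$
with zero flux at $R$ and $\Psi_1+\kappa(\Psi_{1,r}-g^\sharp/D_f)=0$ at $L$. The energy estimate and Lemma 2.1 give $\Psi_1=o(\gamma^2)$ uniformly on $[t-1,t]$.

Now put $z=\Psi-\Psi_1-\gamma(\phi_*-\kappa\phi_*'(L))$. By (1.3), (7.5) and (7.6), on $\Sigma$ it is $o(\gamma)$ uniformly, and $\dot z-D_f\Delta z=o(\gamma)$ in $L^4_{t,x}$. At $L$ it satisfies $z+\kappa z_r=-\chi p=o(\gamma)\kappa$. Lemma 2.2, (7.5) and $\kappa\ge L\gamma$ give
$$f-1=\gamma(\phi_*-\kappa\phi_*'(L))+o(\gamma)(\kappa+L-r).$$
Together with (7.7), this proves (7.3). ∎

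Since the times in Lemma 7.1 are arbitrary, its error terms are uniform over any set of times on which its hypotheses hold uniformly.

**Proof of Theorem B.**

*Consequences of non-closure.* Take any sequence with $0<\gamma+\delta\to0$ and $R_\infty>0$. Write $F_\infty=kR_\infty^2$. As in the proof of Theorem A, apply Lemma 4.2 at sufficiently late times, now with $\varepsilon_j=\gamma+\delta+F_\infty$. The limit has $q\equiv0$, and $\hat R=0$ by (7.1). Proposition 5.3 gives
$$\delta+F_\infty=o(\gamma).$$
So Lemma 7.1 applies at all sufficiently late times.

We claim that
$$\chi F_\infty\log(L/R_\infty)\le(1+o(1))\,|S_*(0)|\,\gamma .\tag{7.8}$$
Otherwise, along a subsequence, (7.2) gives $s-1\ge c\gamma$ on $R(t)\le r\le2R_\infty$ at all late times. This contradicts Lemma 2.3(b).

By (7.8), expansion (7.3) applies. Since $\kappa=L\gamma(1+O(\gamma))$, it gives
$$s-1=\delta-(1+o(1))c_1\gamma^2\qquad\text{for }L-\gamma^2\le r\le L$$
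at all late times. Lemma 2.3(b) forces $\delta\le(1+o(1))c_1\gamma^2$. This proves (a).

*The residual wound.* Now let $\gamma\to0$ with $\delta\le(1-\eta)c_1\gamma^2$, and fix $\eta'\in(0,1)$. The quantity $F\log(L/R)$ is nonincreasing for $t\ge t_0$. Suppose that at some time $t_1$,
$$\chi F\log(L/R)=(1-\eta')\,|S_*(0)|\,\gamma .$$
For all $t\ge t_1$ we then have $F=o(\gamma)$ and $\varepsilon=O(\gamma)$, so both expansions in Lemma 7.1 apply.

Near the origin, $\chi\Lambda\le(1-\eta')|S_*(0)|\gamma$ and $S_*$ is continuous. Away from the origin, $\Lambda=o(\gamma)$. Thus (7.2) and Lemma 5.1 give $s\le1-c\gamma$ outside $\Sigma$. On $\Sigma$ we have
$$S_*\le-c(L-r),\qquad\delta-\gamma\kappa S_*'(L)\le-\eta c_1\gamma^2,$$
so (7.3) gives $s<1$ there too.

By Lemma 2.3(a) and Lemma 7.1,
$$\int_{t_1}^\infty q\le\frac\beta\lambda\,\|(\rho(t_1)-1)_+\|_\infty=O(\gamma).$$
Hence $R_\infty=(1-O(\gamma))R(t_1)$.

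Whether or not such a time $t_1$ exists, we conclude that $R_\infty>0$ and
$$\chi F_\infty\log(L/R_\infty)\ge(1-\eta'-o(1))\,|S_*(0)|\,\gamma .$$
Since $\eta'$ is arbitrary, this and (7.8) give
$$\chi kR_\infty^2\log(L/R_\infty)\sim|S_*(0)|\,\gamma .$$
It follows that $\log(L/R_\infty)\sim\frac12\log(1/\gamma)$, and therefore $kR_\infty^2\log(1/\gamma)\sim c_2\gamma$. This proves (b). ∎

## References

1. C. Xue, A. Friedman, C. K. Sen, *A mathematical model of ischemic cutaneous wounds*, Proc. Natl. Acad. Sci. USA 106 (2009), 16782–16787.
2. A. Friedman, B. Hu, C. Xue, *Analysis of a mathematical model of ischemic cutaneous wounds*, SIAM J. Math. Anal. 42 (2010), 2013–2040. Numbering and parameter values refer to arXiv:0910.0039.
3. A. Friedman, C. Xue, *A mathematical model for chronic wounds*, Math. Biosci. Eng. 8 (2011), 253–261.
4. A. Friedman, B. Hu, C. Xue, *A three dimensional model of wound healing: analysis and computation*, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 2691–2712.
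5. G. Webb, *The force of cell-cell adhesion in determining the outcome in a nonlocal advection diffusion model of wound healing*, Math. Biosci. Eng. 19 (2022), 8689–8704.
6. I. Mustapha, M. Gregory, *Stability analysis and critical thresholds in a nonlocal advection diffusion model of wound healing on bounded domains*, arXiv:2611.25379.
7. C. A. Desoer, M. Vidyasagar, *Feedback Systems: Input–Output Properties*, Academic Press, 1975.
8. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.
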